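\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand\PG{{\sf PG}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\SU{{\sf SU}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PGL{{\sf PGL}}
\newcommand\PGammaL{{\sf P\Gamma L}}
\newcommand\AGL{{\sf AGL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\Symp{{\sf Sp}}
\newcommand\Sz{{\sf Sz}}
\newcommand\Ree{{\sf Ree}}
\newcommand\HS{{\sf HS}}
\newcommand\Co{{\sf Co}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\calP{{\mathcal P}}
\newcommand\calB{{\mathcal B}}
\newcommand\calD{{\mathcal D}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\bbQ{{\mathbb Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

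\begin{document}

\title[On two-transitive ovals and lines]
{On two-transitive ovals and lines in finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of the finite projective planes with a $2$-transitive oval is completed: either the plane is Desarguesian and the oval is a conic, or the plane is the dual of a L\"uneburg plane. This was known when the order of the plane is odd and, by work of Maschietti, when it is a power of $2$. We show that no other order occurs. The main step is to prove that a collineation group can induce a $2$-transitive group of affine type on a line only in the planes of orders $2$, $3$ and $4$. This eliminates the generalised quaternion case left open by Bonisoli and Korchm\'aros in 1995. It also follows that a finite affine plane has prime power order whenever its collineation group is $2$-transitive on the parallel classes.
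\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1959 Ostrom and Wagner \cite{OW} proved that a finite projective plane is Desarguesian if its collineation group is $2$-transitive on points. Cofman \cite{Cofman1,Cofman2} went on to ask what can be said when the group is $2$-transitive only on some large set of points. In a plane of order $n$ there are two natural kinds of sets of $n+1$ points: the lines, and the \emph{ovals}, in which no three points are collinear. An oval is \emph{$2$-transitive} if some collineation group leaves it invariant and acts $2$-transitively on it. Our main purpose is to finish the classification of the planes with a $2$-transitive oval (see Theorem \ref{thm:oval}).

In odd order, after work of Cofman \cite{Cofman1}, Kantor \cite{Kantor71} and others, it is known that a $2$-transitive oval is a conic in a Desarguesian plane; Biliotti and Korchm\'aros \cite{BiK86} obtained this even for primitive groups. In even order there are further examples, with Suzuki groups acting on ovals in the duals of the L\"uneburg planes (see \cite{Kantor75,Masch}). Maschietti \cite{Masch} classified the planes under the assumption that $n$ is a power of $2$. The obstacle to removing this assumption has been the case in which the group fixes a line disjoint from the oval. Here Bonisoli and Korchm\'aros \cite{BoK} proved that either $n\in\{2,4\}$, or $8$ divides $n$ and the Sylow $2$-subgroups are generalised quaternion. Bonisoli \cite{Bon} restricted the group further, but the second alternative was not excluded.

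The problem for lines originates in a conjecture of Hughes (see \cite{Cofman2}). It was studied for translation planes by Schulz \cite{Schulz} and Czerwinski \cite{Czer}, and for arbitrary planes by Hiramine \cite{Hir}, Biliotti and Francot \cite{BF} and Montinaro \cite{Mont}. It contains the problem for ovals in even order, since the tangents to such an oval are concurrent and so form a line of the dual plane. We therefore work in the following setting.

\begin{hypothesis}\label{hyp}
Let $\Pi$ be a finite projective plane of order $n$, and let $G$ be a collineation group of $\Pi$ which fixes a line $\ell$. Assume that the group $G^\ell$ induced on the $n+1$ points of $\ell$ is $2$-transitive.
\end{hypothesis}

By a theorem of Burnside, the socle of $G^\ell$ is either elementary abelian and regular, or non-abelian simple. We say that $G^\ell$ is of \emph{affine type} or \emph{almost simple} accordingly. Our first theorem settles the affine type.

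\begin{theorem}\label{thm:affine}
Suppose that Hypothesis {\rm\ref{hyp}} holds and that $G^\ell$ is of affine type. Then $n\leq 4$.
\end{theorem}

Each of the orders $2$, $3$ and $4$ occurs, since $\PGL(2,2)$, $\PGL(2,3)$ and $\PGammaL(2,4)$ contain $\AGL(1,3)$, $\AGL(1,4)$ and $\AGL(1,5)$ respectively. Adding the almost simple groups gives the next result.

\begin{theorem}\label{thm:line}
Suppose that Hypothesis {\rm\ref{hyp}} holds, and let $T$ be the socle of $G^\ell$. Then $n$ is a prime power, and one of the following holds:
\begin{enumerate}
\item $\Pi$ is Desarguesian, and either $n\leq4$ or $T=\PSL(2,n)$;
\item $n=q^2$ and $T=\Sz(q)$, where $q=2^{2a+1}\geq 8$;
\item $n=q^3$ and $T=\PSU(3,q)$, where $q=2^a\geq 4$.
\end{enumerate}
\end{theorem}

Thus the assumption on the order in Maschietti's theorem holds in every plane of even order with a $2$-transitive oval, and together with \cite{BiK86,Masch} we obtain the classification.

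\begin{theorem}\label{thm:oval}
Let $\Omega$ be a $2$-transitive oval in a finite projective plane $\Pi$. Then either $\Pi$ is Desarguesian and $\Omega$ is a conic, or $\Pi$ is the dual of a L\"uneburg plane.
\end{theorem}

We also find that the second alternative of Bonisoli and Korchm\'aros never arises.

\begin{corollary}\label{cor:external}
Suppose that a collineation group of a projective plane of even order $n$ acts $2$-transitively on an oval and fixes a line disjoint from it. Then $n\in\{2,4\}$.
\end{corollary}

\begin{remark}
The new ingredient in these results is Theorem \ref{thm:affine} for even $n$, and its proof does not use the Classification of Finite Simple Groups. The almost simple part of Theorem \ref{thm:line} does use it. That part is essentially known (see \cite{BF,Hir,Mont}), and we include a short proof for completeness.
\end{remark}

\begin{remark}
For lines, in contrast with ovals, we do not obtain a list of all the planes. Case (2) of Theorem \ref{thm:line} occurs in the L\"uneburg planes and in their duals. We do not decide whether it occurs in other planes, or whether case (3) occurs at all; for the latter see \cite{BiK85}.
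\end{remark}

In Section \ref{sec:kernel} we deal with the kernel of the action on $\ell$. In Section \ref{sec:designs} we study $2$-groups which act semiregularly on the flags of a Hadamard design. A plane of even order as in Theorem \ref{thm:affine} gives rise to such an action, and this leads to the proof of that theorem in Section \ref{sec:affine}. The remaining results are proved in Section \ref{sec:final}.

\section{Collineation groups fixing a line}\label{sec:kernel}

For a positive integer $k$ we write $k_2$ for the largest power of $2$ dividing $k$, and we call $k/k_2$ the \emph{odd part} of $k$. The four-group counts as dihedral, and $Q_8$ as generalised quaternion. We use the following classical facts about a projective plane of order $n$, all of which can be found in \cite[Chapters 3 and 4]{Demb}.

\begin{itemize}
\item[(P1)] (Baer) An involutory collineation is an elation, with $n$ even, or a homology, with $n$ odd, or a \emph{Baer involution}, whose fixed points and lines form a subplane of order $\sqrt n$.
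\item[(P2)] If a non-trivial collineation group fixes the four vertices of a quadrangle, then its fixed points and lines form a subplane, of order at most $\sqrt n$.
\item[(P3)] (Gleason) Let $A$ be a group of elations with axis $\ell$. If the subgroups of $A$ with the various centres $X\in\ell$ all have the same order, greater than $1$, then $A$ is transitive on the points not on $\ell$.
\item[(P4)] (Andr\'e) If a group of perspectivities with axis $\ell$ contains no non-trivial elation, then its non-trivial elements all have the same centre.
\end{itemize}

Under Hypothesis \ref{hyp}, let $K$ be the kernel of the action of $G$ on $\ell$. We call $G$ \emph{reduced} if $K$ is a group of homologies with a common centre $O$ (possibly $K=1$). In this case $K$ is semiregular on $OX\setminus\{O,X\}$ for each $X\in\ell$, so $|K|$ divides $n-1$. The property passes to subgroups.

\begin{lemma}\label{lem:reduced}
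If Hypothesis {\rm\ref{hyp}} holds, then $G$ has a reduced subgroup which induces $G^\ell$ on $\ell$.
\end{lemma}

\begin{proof}
If $K$ contains no non-trivial elation, then $G$ is reduced by (P4). Otherwise, as $G$ is transitive on $\ell$, (P3) shows that $K$ is transitive on the points not on $\ell$. For such a point $O$ we have $G=KG_O$, and $K_O$ consists of homologies with centre $O$. So $G_O$ is the required subgroup.
\end{proof}

\begin{lemma}\label{lem:involution}
Suppose that Hypothesis {\rm\ref{hyp}} holds, and that an involution $z\in G\setminus K$ fixes exactly $f$ points of $\ell$. Then $z$ is an elation and $f=1$, or $z$ is a homology and $f=2$, or $z$ is a Baer involution and $f=\sqrt n+1$.
\end{lemma}

\begin{proof}
If $z$ is a perspectivity, then $\ell$ is a fixed line other than the axis, and so contains the centre. The fixed points of $z$ on $\ell$ are then the centre and the intersection of $\ell$ with the axis. Now apply (P1).
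\end{proof}

\section{Flag-semiregular groups of Hadamard designs}\label{sec:designs}

Throughout this section $\calD$ is a symmetric $2$-$(4\lambda-1,2\lambda,\lambda)$ design, where $\lambda\geq1$, with point set $\calP$ and block set $\calB$. A group acting on $\calD$ is \emph{flag-semiregular} if no non-identity element fixes an incident point-block pair.

We give $\bbQ\calP$ and $\bbQ\calB$ the inner products for which $\calP$ and $\calB$ are orthonormal bases, and we call $(a,a)$ the \emph{norm} of $a$. Automorphisms of $\calD$ act on these spaces on the left, as isometries. Let $N:\bbQ\calP\to\bbQ\calB$ map each point to the sum of the blocks through it, and let $N^*$ be its adjoint. Both maps have integer matrices and commute with all automorphisms. Each of $N^*N$ and $NN^*$ has matrix $\lambda(I+J)$, where $J$ is the all-one matrix. Hence $N$ is invertible, and
\begin{equation}\label{eq:NN}
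N^*Na=\lambda a,\qquad NN^*b=\lambda b
\end{equation}
whenever $a\in\bbQ\calP$ and $b\in\bbQ\calB$ have coordinate sum zero.

\begin{lemma}\label{lem:odd}
If $\lambda$ is odd and $\calD$ has a flag-semiregular group $\la t\ra$ of order $2$, then $\lambda=1$.
\end{lemma}

\begin{proof}
As $\lambda$ is odd, each $t$-invariant pair of points lies in a block fixed by $t$. Since no flag is fixed, $t$ fixes at most one point, and dually at most one block. Moreover every point moved by $t$ lies in a fixed block. Hence $4\lambda-2\leq2\lambda$.
\end{proof}

The next lemma is the key to the generalised quaternion case. Its last step is the parity obstruction which prevents a cyclic group of even order from having a complete mapping (see \cite{HP}).

\begin{lemma}\label{lem:cyclic}
Suppose that $\lambda$ is even, and let $E=\la g\ra$ be a flag-semiregular cyclic group of order $\lambda_2$. Then $E$ fixes exactly one point.
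\end{lemma}

\begin{proof}
Write $\lambda=eu$, where $e=|E|$ and $u$ is odd, and let $\nu=1+g+\dots+g^{e-1}$. As $|\calP|$ is odd, $E$ fixes an odd number of points. Suppose that it fixes three distinct points $x_0,x_1,x_2$. For $i=1,2$ put $d_i=x_0-x_i$, so that $gd_i=d_i$ and $(d_1,d_2)=1$.

The blocks through a fixed point form $2u$ regular $E$-orbits. Choose representatives of these orbits for each of $x_0,x_1,x_2$, and let $b_i\in\bbZ\calB$ be the sum of those for $x_0$ minus the sum of those for $x_i$. Then $b_i$ has coordinate sum zero and $\nu b_i=Nd_i$. Put $y_i=N^*b_i\in\bbZ\calP$. By \eqref{eq:NN},
\[
\nu y_i=N^*Nd_i=\lambda d_i=\nu(ud_i).
\]
So the coordinates of $y_i-ud_i$ sum to zero on every $E$-orbit. Taking partial sums along the cycles of $g$, we find $c_i\in\bbZ\calP$ such that
\[
y_i=ud_i+(1-g)c_i .
\]

For $k\in\bbZ/e\bbZ$ let $\psi(k)=(g^kc_1,c_2)$, which is an integer. The vectors $d_i$ are orthogonal to the image of $1-g$, and so
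\[
(g^ky_1,y_2)=u^2+2\psi(k)-\psi(k+1)-\psi(k-1).
\]
On the other hand, \eqref{eq:NN} gives $(g^ky_1,y_2)=(g^kb_1,NN^*b_2)=\lambda(g^kb_1,b_2)$, which is divisible by $e$. Thus
\[
u^2+2\psi(k)-\psi(k+1)-\psi(k-1)\equiv0\pmod e
\]
for all $k$. Multiply this congruence by $k$ and sum over $k\in\bbZ/e\bbZ$. The coefficient of $\psi(j)$ is $2j-(j-1)-(j+1)=0$, and we are left with
\[
u^2\,\frac{e(e-1)}{2}\equiv0\pmod e .
\]
This is false, because $u$ is odd and $e$ is even.
\end{proof}

We combine this with a comparison of discriminants, a method which goes back to Hughes \cite{Hughes} (see also \cite{Lander}). The subspace to which we apply it is described next.

\begin{lemma}\label{lem:basis}
Let $\Gamma=\la g,t\ra$ be a dihedral $2$-group, where $\la g\ra$ has index $2$, $t^2=1$ and $tgt=g^{-1}$. For a finite $\Gamma$-set $\Sigma$, define a subspace of $\bbQ\Sigma$ by
\[
U(\Sigma)=\ker(g+1)\oplus\bigl(\ker(g^2+1)\cap\ker(t-1)\bigr).
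\]
Then $U(\Sigma)$ has an orthogonal basis in which every norm is a power of $2$. Moreover $\dim U(\Sigma)$ has the same parity as the number of $\la g\ra$-orbits of length $2$ on $\Sigma$.
\end{lemma}

\begin{proof}
The two summands are orthogonal, since the isometry $g^2$ acts on them as $1$ and $-1$. The first has an orthogonal basis with one vector for each $\la g\ra$-orbit of length $l\geq2$, namely a vector with coordinates $1,-1,1,-1,\dots$ along that orbit. Its norm is $l$.

The space $\ker(g^2+1)$ is an orthogonal sum of $2$-dimensional spaces $W_\Delta$, one for each $\la g\ra$-orbit $\Delta$ of length $l\geq4$. If $x\in\Delta$, then $W_\Delta$ has the orthogonal basis $w,gw$, where
\[
w=\sum_{j=0}^{l/2-1}(-1)^jg^{2j}x ,
\]
and both vectors have norm $l/2$. If $t$ interchanges $\Delta$ with another orbit $\Delta'$, then the fixed space of $t$ in $W_\Delta\oplus W_{\Delta'}$ has the orthogonal basis $(1+t)w$, $(1+t)gw$, with both norms equal to $l$. If $t$ fixes $\Delta$, then $tx=g^kx$ for some $k$, so that $tw=g^kw\in\{\pm w,\pm gw\}$ and $tgw=-gtw$. The fixed space of $t$ in $W_\Delta$ is then spanned by one of $w$, $gw$, $w+gw$, $w-gw$, whose norm is $l/2$ or $l$.

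This gives the required basis. It has one vector for each orbit of length $2$ and two for each longer orbit, which proves the last assertion.
\end{proof}

\begin{prop}\label{prop:design}
Suppose that $\lambda>1$ and that $\calD$ has a flag-semiregular group $\Gamma$ which is cyclic or dihedral of order $2\lambda_2$. Then $\Gamma$ is dihedral of order at least $8$, and the odd part of $\lambda$ is a square.
\end{prop}

\begin{proof}
By Lemma \ref{lem:odd}, $\lambda$ is even. Let $E=\la g\ra$ be a cyclic subgroup of index $2$ in $\Gamma$. By Lemma \ref{lem:cyclic}, $E$ fixes exactly one point, and hence so does $\Gamma$. The number of remaining points is $4\lambda-2\equiv2\pmod4$. Therefore each of $E$ and $\Gamma$ has an odd number of orbits of length $2$ on $\calP$.

The kernel of $\Gamma$ on an orbit of length $2$ has order $\lambda_2$ and fixes at least two points, so it is not cyclic, by Lemma \ref{lem:cyclic}. Hence $\Gamma$ is dihedral of order at least $8$.

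By Lemma \ref{lem:basis}, the dimension $s$ of $U(\calP)$ is odd. Since $N$ is an isomorphism of $\bbQ\Gamma$-modules, it maps $U(\calP)$ onto $U(\calB)$. The vectors in $U(\calP)$ have coordinate sum zero, so by \eqref{eq:NN} the map $N$ multiplies their inner products by $\lambda$. Let $2^\alpha$ and $2^\beta$ be the Gram determinants of the bases of $U(\calP)$ and $U(\calB)$ given by Lemma \ref{lem:basis}, and let $r\in\bbQ$ be the determinant of $N:U(\calP)\to U(\calB)$ with respect to these bases. Then $\lambda^s2^\alpha=r^22^\beta$. As $s$ is odd, every odd prime divides $\lambda$ to an even power.
\end{proof}

\section{Proof of Theorem \ref{thm:affine}}\label{sec:affine}

In this section Hypothesis \ref{hyp} holds and $G^\ell$ is of affine type, so $n+1=p^m$ for some prime $p$. By Lemma \ref{lem:reduced} we may assume that $G$ is reduced. Let $M$ be the preimage in $G$ of the socle of $G^\ell$. Thus $M/K$ is elementary abelian of order $p^m$ and is regular on $\ell$.

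\begin{lemma}\label{lem:p2}
If $p=2$, then $n=3$.
\end{lemma}

\begin{proof}
Here $m\geq2$ and $|K|$ divides $2^m-2$, so $|K|_2\leq2$. By Lemma \ref{lem:involution}, every involution of $G$ fixes a point of $\ell$, so every involution of $M$ lies in $K$. A Sylow $2$-subgroup of $M$ therefore has a unique involution, and is cyclic or generalised quaternion. It is generated by two elements and maps onto $M/K$. Hence $m=2$.
\end{proof}

From now on $p$ is odd, so $n$ is even. As $|K|$ divides $p^m-2$, it is coprime to $2p$. A Sylow $p$-subgroup $V$ of $M$ is thus elementary abelian and regular on $\ell$, and $G=KN_G(V)$ by the Frattini argument. Replacing $G$ by $N_G(V)$, we assume that $V$ is normal in $G$.

Fix a point $X\in\ell$ and a Sylow $2$-subgroup $S$ of $G_X$. The bijection $v\mapsto X^v$ identifies the conjugation action of $G_X$ on $V$ with its action on $\ell$. In particular $G_X$ is transitive on $V\setminus\{1\}$, and $S$ acts faithfully on $V$.

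\begin{lemma}\label{lem:properties}
The following properties hold.
\begin{itemize}
\item[(A)] The group $G$ fixes a point $O\notin\ell$. A non-identity element of $V$ fixes no point other than $O$ and no line other than $\ell$.
\item[(B)] The group $S$ has a unique involution $\tau$. This involution inverts $V$, and is an elation with centre $X$ and axis $OX$.
\item[(C)] The group $S$ is semiregular on $V\setminus\{1\}$, and is cyclic or generalised quaternion of order $n_2$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $n^2$ points not on $\ell$, and $p$ does not divide $n$, so $V$ fixes one of them, say $O$. A non-identity element of $V$ fixes no point of $\ell$. Hence it fixes no line other than $\ell$, and so no point other than $O$. As $V$ is normal in $G$, this proves (A).

Since $n$ divides $|G_X|$, the order of $S$ is divisible by $n_2\geq2$. Let $\tau\in S$ be an involution. It fixes $|C_V(\tau)|$ points of $\ell$, and this number is a power of $p$. If $\tau$ were a Baer involution, then $p$ would divide $\sqrt n+1$, giving $n\equiv1\pmod p$, whereas $n\equiv-1\pmod p$. So by Lemma \ref{lem:involution}, $\tau$ is an elation and $X$ is its only fixed point on $\ell$. Its centre is therefore $X$, and its axis is $OX$. Also $C_V(\tau)=1$, so $\tau$ inverts $V$. As $S$ is faithful on $V$, there is only one such involution, and (B) holds.

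By (B), $S$ is cyclic or generalised quaternion, and $\tau$ is a power of each non-identity element of $S$. So $S$ is semiregular on $V\setminus\{1\}$ and $|S|$ divides $n$. This proves (C).
\end{proof}

The points and blocks of the design in the next lemma represent $V$-orbits of points and of lines. These point orbits are disjoint ovals with common nucleus $O$; such a family of ovals is also the basis of the argument in \cite{BoK}.

\begin{lemma}\label{lem:design}
If $n>2$, then $n=4\lambda$ for some integer $\lambda$, and $S/\la\tau\ra$ is a flag-semiregular group of a symmetric $2$-$(4\lambda-1,2\lambda,\lambda)$ design.
\end{lemma}

\begin{proof}
Let $\calP$ be the set of points of $OX$ other than $O$ and $X$, and let $\calB$ be the set of lines through $X$ other than $OX$ and $\ell$. Both sets have size $n-1$, and $\tau$ acts trivially on them, by (B). Since $V$ is regular on $\ell$, each point other than $O$ and not on $\ell$ is uniquely of the form $P^v$, with $P\in\calP$ and $v\in V$. Likewise each line other than $\ell$ and not through $O$ is uniquely of the form $L^v$, with $L\in\calB$ and $v\in V$.

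For $P\in\calP$ and $L\in\calB$ put
\[
D(P,L)=\{v\in V\mid P^v\in L\}.
\]
This set does not contain $1$, and it is closed under inversion because $\tau$ fixes $P$ and $L$. If $u,v$ are distinct elements of $D(P,L)$, then $(uv)^{-1}$ maps the points $P^u,P^v$ of $L$ to the points $P^{v^{-1}},P^{u^{-1}}$ of $L$. So it fixes $L$, and $uv=1$ by (A). Thus $D(P,L)$ is either empty or a pair $\{v,v^{-1}\}$. We declare $P$ and $L$ to be incident in the second case.

A line $L\in\calB$ has $n$ points not on $\ell$, so it is incident with $n/2$ elements of $\calP$. Now let $P,Q\in\calP$ be distinct, and consider the triples $(L,u,v)$ with $L\in\calB$, $u\in D(P,L)$ and $v\in D(Q,L)$. For such a triple put $w=vu^{-1}$. The line $L^{u^{-1}}$ contains $P$ and $Q^w$ but not $O$, so $w\neq1$. Conversely, if $1\neq w\in V$, then the line joining $P$ to $Q^w$ is not $\ell$ and does not contain $O$, so it equals $L^{u^{-1}}$ for a unique pair $(L,u)$. Hence there are exactly $n$ triples. Each $L$ incident with both $P$ and $Q$ occurs in four of them, so the number of such $L$ is $\lambda=n/4$. We therefore have a symmetric design with the stated parameters.

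For $s\in S$ we have $D(P^s,L^s)=D(P,L)^s$, so $S/\la\tau\ra$ acts on the design. If $s$ fixes an incident pair $(P,L)$, with $D(P,L)=\{v,v^{-1}\}$, then $s$ or $s\tau$ centralises $v$. By (C), $s\in\la\tau\ra$.
\end{proof}

\begin{corollary}\label{cor:quaternion}
If $n>4$, then $S$ is generalised quaternion, $16$ divides $n$, the odd part of $n$ is a square, and $m$ is even.
\end{corollary}

\begin{proof}
By (C), $S/\la\tau\ra$ is cyclic or dihedral of order $n_2/2=2\lambda_2$. So the first three assertions follow from Lemma \ref{lem:design} and Proposition \ref{prop:design}. Let $\la a,b\ra\cong Q_8$ be a subgroup of $S$. Then $a^2=\tau$ acts as $-1$ on the vector space $V$, and $b$ inverts $a$. After extending scalars, $V$ is the direct sum of two eigenspaces of $a$, which are interchanged by $b$. Hence $m$ is even.
\end{proof}

In particular, Theorem \ref{thm:affine} is now proved for all planes for which $n+1$ is prime. We use this to finish the general case.

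\begin{proof}[Proof of Theorem {\rm\ref{thm:affine}}]
Suppose that $n>4$. By Lemma \ref{lem:p2}, $p$ is odd. By Corollary \ref{cor:quaternion} we have $n=q^2-1$, where $q=p^{m/2}$. The odd parts of $q-1$ and $q+1$ are coprime and their product is a square, so each of $q-1$ and $q+1$ is a square or twice a square. They are not both twice a square, since $q^2-1$ is not a square. Hence one of them is $x^2$, for some even $x>0$.

If $q+1=x^2$, then the prime power $q$ is the product of the coprime integers $x-1$ and $x+1$. This forces $q=3$ and $n=8$, whereas $16$ divides $n$. So $q=x^2+1$. By Lebesgue's theorem \cite{Leb}, the equation $x^2+1=y^k$ has no solution in positive integers with $k\geq2$. Therefore $q=p$ and $m=2$. Now $p\equiv1\pmod4$, so $(p+1)/2$ is odd, and $8$ divides $p-1=x^2$ because $16$ divides $n$. It follows that $p\equiv1\pmod{16}$ and $|S|\geq32$.

We claim that $p$ divides $|G_X|$. Let $H$ be the image of $G_X$ in $\PGL(V)=\PGL(2,p)$. Then $H$ is transitive on the $p+1$ subgroups of order $p$ in $V$, and it contains the dihedral group $S/\la\tau\ra$, of order at least $16$. By Dickson's theorem \cite[II.8.27]{Hup}, a subgroup of $\PGL(2,p)\leq\PSL(2,p^2)$ of order coprime to $p$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. So if the claim fails, then $H$ is dihedral, and its cyclic subgroup of index $2$ has order divisible by both $8$ and $(p+1)/2$. This is impossible, since the elements of $\PGL(2,p)$ have order at most $p+1$.

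Let $R$ be a Sylow $p$-subgroup of $G_X$. As $|K|$ is coprime to $p$, the group $R$ embeds in $\GL(2,p)$, so both $R$ and $V_0=C_V(R)$ have order $p$. The fixed points of $R$ on $\ell$ form the set $\ell_0=X^{V_0}$, of size $p$. For each $Y\in\ell_0$, the group $R$ fixes at least one of the $p^2-2$ points of $OY\setminus\{O,Y\}$. Hence it fixes the vertices of a quadrangle. By (P2) its fixed points and lines form a subplane $\Pi_0$, which has $\ell_0$ as a line and so has order $p-1$.

The group $N_G(R)$ acts on $\Pi_0$, and its normal subgroup $V_0$ is regular on $\ell_0$. Let $u,v\in V_0\setminus\{1\}$, and choose $h\in G_X$ with $u^h=v$. Both $R$ and $R^h$ are Sylow $p$-subgroups of $C_{G_X}(v)$, so $h$ can be chosen to normalise $R$. Thus $N_G(R)$ induces a $2$-transitive group of affine type and of prime degree on $\ell_0$. By the case already proved, $p-1\leq4$. This contradicts $p\equiv1\pmod{16}$.
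\end{proof}

\section{Proofs of Theorems \ref{thm:line} and \ref{thm:oval}}\label{sec:final}

Until the proof of Theorem \ref{thm:line} we assume that Hypothesis \ref{hyp} holds, that $G$ is reduced, and that $G^\ell$ is almost simple with socle $T$. We use the classification of the almost simple $2$-transitive groups \cite[Table 7.4]{Cam} in the following form.

\begin{theorem}\label{thm:list}
Let $T$ be the socle of an almost simple $2$-transitive group of degree $n+1$. Then one of the following holds, where $q$ denotes a prime power:
\begin{itemize}
\item[(a)] $T=\PSL(2,q)$ and $n=q\geq4$;
\item[(b)] $T=\Sz(q)$ and $n=q^2$, where $q=2^{2a+1}\geq8$;
\item[(c)] $T=\PSU(3,q)$ and $n=q^3$, where $q=2^a\geq4$;
\item[(d)] $T=A_6$ and $n=5$;
\item[(e)] $T$ and $n$ appear in a line of Table {\rm\ref{table}}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}
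\hline
Line & $T$ & $n$ & $f$\\
\hline
1 & $A_{n+1}$ & $n\geq6$ & $n-3$\\
2 & $\PSL(d,q)$, $d\geq3$, $q$ even & $q+\dots+q^{d-1}$ & $(q^{d-1}-1)/(q-1)$\\
3 & $\PSL(d,q)$, $d\geq3$, $q$ odd & $q+\dots+q^{d-1}$ & $q+1+(q^{d-2}-1)/(q-1)$\\
4 & $\PSU(3,q)$, $q$ odd & $q^3$ & $q+1$\\
\hline
5 & $\Ree(q)'$, $q=3^{2a+1}\geq3$ & $q^3$ & $q+1$\\
6 & $\Symp(2d,2)$, $d\geq3$ & $2^{2d-1}\pm2^{d-1}-1$ & $2^{2d-2}$\\
7 & $\PSL(2,11)$, $M_{11}$ & $10$ & $3$\\
8 & $M_{11}$, $M_{12}$ & $11$ & $4$\\
9 & $A_7$ & $14$ & $3$\\
10 & $M_{22}$, $M_{23}$, $M_{24}$ & $21$, $22$, $23$ & $6$, $7$, $8$\\
11 & $\HS$ & $175$ & $16$\\
12 & $\Co_3$ & $275$ & $36$\\
\hline
\end{tabular}
\medskip
\caption{The groups in (e) of Theorem \ref{thm:list}}\label{table}
\end{center}
\end{table}

The last column of the table gives the number $f$ of fixed points of a certain involution $\bar z\in T$. On Line 1 this is a double transposition, and on Lines 2 and 6 it is a transvection. On Lines 3 and 4 it is the image of an involution of $\SL(d,q)$ or $\SU(3,q)$ whose $(-1)$-eigenspace has dimension $2$. On Line 5 it is any involution, and for Lines 7 to 12 see \cite{atlas}.

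In every case
\begin{equation}\label{eq:f}
f\geq3\quad\text{and}\quad(f-1)^2\neq n.
\end{equation}
Indeed, on Line 1 the equation $(n-4)^2=n$ has no integer solution. On Line 2, $q^2$ divides $(f-1)^2$ but not $n$, and on Line 3, $q$ divides $n$ and is coprime to $f-1$. Line 4 is clear, and on the other lines $n$ is not a square. By \eqref{eq:f} and Lemma \ref{lem:involution}, no involution of $G$ can induce $\bar z$.

\begin{lemma}\label{lem:quasisimple}
Suppose that $T$ is as in {\rm(a)} of Theorem {\rm\ref{thm:list}}, or as on Line $1$, $3$ or $4$ of Table {\rm\ref{table}}. Then $G$ has a quasisimple subgroup $L$ with $L^\ell=T$ and $Z(L)=L\cap K$.
\end{lemma}

\begin{proof}
Choose $L\leq G$ minimal subject to $L^\ell=T$, and put $Z=L\cap K$. By minimality, $L$ is perfect and $Z$ lies in the Frattini subgroup $\Phi(L)$, so $Z$ is nilpotent. The simple group $T\cong L/Z$ acts on the abelian group $Z/\Phi(Z)$, which has at most $n-2$ non-identity elements.

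By \cite[Table 5.2.A]{KL} for the classical groups, and trivially for $A_{n+1}$, the group $T$ has no proper subgroup of index at most $n-2$ unless $(T,n)$ is $(\PSL(2,9),9)$ or $(\PSU(3,5),125)$. In these two cases $|Z|$ divides $8$ or $124$ respectively, and $T$ does not embed in the automorphism group of an abelian group of such an order. So in all cases $L$ acts trivially on $Z/\Phi(Z)$. It therefore induces an $r$-group on the Sylow $r$-subgroup of $Z$, for each prime $r$. As $L$ is perfect, it centralises $Z$.
\end{proof}

\begin{prop}\label{prop:table}
Cases {\rm(d)} and {\rm(e)} of Theorem {\rm\ref{thm:list}} do not occur.
\end{prop}

\begin{proof}
The only plane of order $5$ is $\PG(2,5)$, in which the stabiliser of a line induces $\PGL(2,5)$ on it. This excludes (d).

Suppose that (e) holds, and let $z$ be a $2$-element of $G$ inducing $\bar z$. We have seen that $z$ is not an involution. So the involution of $\la z\ra$ lies in $K$ and is a homology, with centre $O$ say. Now $z$ fixes $O$ and a point $Y\in\ell$, and $\la z\ra$ is semiregular on $OY\setminus\{O,Y\}$. Hence $n\equiv1\pmod4$. This leaves Lines 1, 3 and 4, and the group $M_{22}$. The last is excluded by the Bruck--Ryser theorem, which shows that there is no plane of order $21$.

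Let $L$ be as in Lemma \ref{lem:quasisimple}. On Lines 3 and 4, the group $L$ is a quotient of $\SL(d,q)$ or $\SU(3,q)$ (see \cite[Theorem 5.1.4]{KL} for the Schur multipliers). So $\bar z$ is induced by an involution of $L$, a contradiction.

On Line 1 we have $n\geq9$, and $Z(L)\neq1$ since no involution induces $\bar z$. So $L$ is the double cover of $A_{n+1}$, and it fixes the centre $O$ of its central homology. A product of four disjoint transpositions lifts to an involution of $L$, which fixes $n-7$ points of $\ell$. As $n-7=\sqrt n+1$ has no integer solution, Lemma \ref{lem:involution} gives $n=9$. Let $h\in L$ be an element of order $3$ inducing a $3$-cycle. It fixes $O$, seven points $Y\in\ell$, and at least one of the eight points of $OY\setminus\{O,Y\}$ for each such $Y$. So it fixes the vertices of a quadrangle, and its fixed subplane has order $6$. This contradicts (P2).
\end{proof}

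\begin{proof}[Proof of Theorem {\rm\ref{thm:line}}]
If $G^\ell$ is of affine type, then $n\leq4$ by Theorem \ref{thm:affine}. Planes of these orders are Desarguesian, so (1) holds. Suppose that $G^\ell$ is almost simple. By Lemma \ref{lem:reduced} we may take $G$ to be reduced, and by Proposition \ref{prop:table} we are in case (a), (b) or (c) of Theorem \ref{thm:list}. The last two give (2) and (3).

In case (a), let $L$ be as in Lemma \ref{lem:quasisimple}. Since $|Z(L)|$ divides $q-1$, the exceptional Schur multipliers for $q=4$ and $q=9$ do not contribute, and $L$ is $\SL(2,q)$ or $\PSL(2,q)$. By the theorems of L\"uneburg \cite{Lun} and Yaqub \cite{Yaqub}, a projective plane of order $q$ with a collineation group isomorphic to $\SL(2,q)$ or $\PSL(2,q)$ is Desarguesian. So (1) holds.
\end{proof}

The earlier results on ovals which we need are as follows.

\begin{theorem}\label{thm:known}
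Let $G$ be a collineation group of a projective plane $\Pi$ of order $n$, which leaves an oval $\Omega$ invariant and is $2$-transitive on it.
\begin{itemize}
\item[(i)] {\rm(See \cite{BiK86,Masch}.)} If $n$ is odd, then $\Pi$ is Desarguesian and $\Omega$ is a conic.
\item[(ii)] {\rm(Maschietti \cite{Masch}.)} If $n$ is a power of $2$, then either $\Pi$ is Desarguesian and $\Omega$ is a conic, or $\Pi$ is the dual of a L\"uneburg plane.
\item[(iii)] {\rm(Bonisoli and Korchm\'aros \cite{BoK}.)} If $n$ is even, $n>4$, and $G$ fixes a line disjoint from $\Omega$, then the Sylow $2$-subgroups of $G$ are generalised quaternion.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{thm:oval}}]
Let $G$ be the stabiliser of $\Omega$ in the collineation group of $\Pi$. By Theorem \ref{thm:known}(i) we may assume that the order $n$ of $\Pi$ is even. The $n+1$ tangents to $\Omega$ are then the lines through a single point, the nucleus of $\Omega$ (see \cite[Section 3.2]{Demb}). The group $G$ fixes the nucleus, and it permutes the lines through it as it permutes the points of $\Omega$. So Hypothesis \ref{hyp} holds in the dual of $\Pi$. By Theorem \ref{thm:line}, $n$ is a power of $2$, and Theorem \ref{thm:known}(ii) applies.
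\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:external}}]
Let $G$ be the group and suppose that $n>4$. A collineation fixing the oval pointwise fixes a subplane with $n+1$ lines through the nucleus, and so is trivial. Hence $G$ is faithful on the lines through the nucleus. By Theorem \ref{thm:line}, applied to the dual plane, the socle of $G$ is $\PSL(2,q)$, $\Sz(q)$ or $\PSU(3,q)$, with $q$ even and $q\geq4$. Each of these groups contains a four-group, contrary to Theorem \ref{thm:known}(iii).
\end{proof}

\end{document}
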